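# Exact exponents and log-periodic or log-quasiperiodic modulation for diffusion on self-affine substrates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time mean-square displacement of a random walk on a family of finitely ramified self-affine substrates, with arbitrary scale factors for length and resistance in each direction. The escape times along the two directions need not be equal. We obtain both random walk exponents and the modulating functions, and prove that the oscillations never die out. For the $5\times3$ cross with uniform hopping rates, previously studied only by simulation, $\nu_x=\ln5/\ln35$, $\nu_y=\ln15/(2\ln35)$, and the period is $35$. For generic barrier strengths, the modulation in one direction has two incommensurate periods and is not log-periodic.

## I. Introduction

On a deterministic fractal, the power laws of anomalous diffusion are usually accompanied by oscillations that are periodic in the logarithm of time, a signature of discrete scale invariance [1]. For the return probability of a random walk (RW), such asymptotics were proved on the Sierpiński graph [2] and on symmetrically self-similar graphs [3], by iterating a rational function of one variable. On-diagonal oscillation of the heat kernel is also known on large classes of finitely ramified self-similar fractals [4]. For other functionals of the heat kernel, it can be hard to exclude that the periodic function is a constant [5].

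Padilla, Mártin and Iguain explained the modulation of the mean-square displacement through a hierarchy of diffusion coefficients, first on a chain with barriers and then on self-similar planar substrates [6]. In Ref. [7] they turned to self-affine substrates. In their models I and II, the hopping rates are tuned so that a cell is left in the same time along $x$ and along $y$. A heuristic argument, supported by simulations, then gives two exponents and one period. For model III, which has uniform rates, they obtained only fitted values and left the long-time behavior open. We know of no later solution. The restoration of isotropy on Sierpiński carpets [8] is a different problem, because there the geometry is self-similar.

In this paper we remove the tuning condition and replace the heuristic argument with a proof. We treat a family of substrates that contains the three models, and find the exponents and the modulating functions throughout it. The common period suggested in Ref. [7] exists for tuned rates and for uniform rates, but generically fails in between.

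Several ideas are borrowed. The reduction to a backbone slowed down by its teeth comes from comb models [9], and anisotropic exploration of fractal trees was discussed in Ref. [10]. The resistance inequalities are standard [11]; for tuned rates, such methods already give the exponents. The proof that the oscillations persist adapts the high-barrier argument of Simon and Spencer and the weak-type resolvent bounds of localization theory [12], together with the angular average behind the classical $\cos\pi\rho$ theorem.

## II. Analytical Approach

### A. Substrates and main result

Let $D_x$ and $D_y$ be sets of $L_x\ge2$ and $L_y\ge2$ consecutive integers, both containing $0$, with $L_x\neq L_y$. The generator is the cross
$$\mathcal X=(D_x\times\{0\})\cup(\{0\}\times D_y),$$
which has $N=L_x+L_y-1$ elements.

The cell $\mathcal C_0$ is the origin. The cell $\mathcal C_{n+1}$ consists of the $N$ copies of $\mathcal C_n$ shifted by $(aL_x^n,bL_y^n)$, with $(a,b)\in\mathcal X$. A copy of $\mathcal C_n$ is an *$n$-cell*, and the image of the origin is its *center*. Consecutive copies in the row or in the column are joined by the one bond that completes the segment between their centers. These bonds have *order* $n$. The substrate is the tree $\mathcal C_\infty=\bigcup_n\mathcal C_n$.

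For $\alpha=x,y$, choose a real number $R_\alpha\ge L_\alpha$. A bond of order $n$ in direction $\alpha$ has hopping rate $1/\rho_\alpha^{(n)}$, where
$$\rho^{(n)}_\alpha=1+(R_\alpha-L_\alpha)\frac{R_\alpha^n-1}{R_\alpha-1}.\tag{1}$$
The rates in direction $\alpha$ are uniform if $R_\alpha=L_\alpha$. Otherwise we say that this direction has *barriers*. Exchanging the axes if necessary, we assume $R\equiv R_x\ge R_y$. The substrate is *balanced* if $R_y=R$. For $R_x=R_y=L_x$, Eq. (1) solves the recursion for the rates given in Ref. [7].

We regard $\rho$ as a resistance, and write $d$ for the resistance between two sites. By induction, the $\alpha$ axis of an $n$-cell has resistance $R_\alpha^n-\rho_\alpha^{(n)}$. The centers of two $n$-cells joined by a bond of order $i\ge n$ are therefore at distance
$$d=R_\alpha^n-\rho_\alpha^{(n)}+\rho_\alpha^{(i)}\ge R_\alpha^n,\tag{2}$$
and an $n$-cell has diameter at most $CR^n$. Throughout, $c$ and $C$ are positive constants that may change from line to line.

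The RW runs in continuous time and starts at the origin. Its mean-square displacements are $\Delta^2x(t)$ and $\Delta^2y(t)$. Define
$$\tau=NR,\qquad \kappa=L_yR,\qquad \kappa'=L_yR_y,\qquad \beta=\frac{\ln\kappa}{\ln\tau},\qquad \mu=\frac{\ln L_y}{\ln\kappa'}.$$

**Theorem.** *As $t\to\infty$,*
$$\Delta^2\alpha(t)=t^{2\nu_\alpha}\,[f_\alpha(t)+o(1)],\qquad \alpha=x,y,\tag{3}$$
*with*
$$\nu_x=\frac{\ln L_x}{\ln(NR_x)},\qquad \nu_y=\beta\mu=\frac{\ln L_y}{\ln(L_yR_y)}\,\frac{\ln(L_yR_x)}{\ln(NR_x)}.\tag{4}$$
*The functions $f_x$ and $f_y$, given by Eq. (20), are continuous, lie between two positive constants, and are not constant. Moreover:*

*(a) $f_x(\tau t)=f_x(t)$.*

*(b) If $R_y=R_x$ or $R_y=L_y$, then $f_y(\tau t)=f_y(t)$.*

*(c) If $L_y<R_y<R_x$, then $f_y(t)=F(\ln t/\ln\tau,\ \ln t/\ln\tau')$, where $\tau'=L_y^{1/\nu_y}$ and $F$ is continuous and 1-periodic in each variable. The function $f_y$ is log-periodic if and only if $\ln\kappa'/\ln\kappa$ is rational.*

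The proof also uses the bare *chain*, that is, the $y$ axis with its rates. This is the balanced substrate with $L_x=1$, $N=L_y$ and $R=R_y$. Its exponent is $\mu$. All statements below about $y$ on balanced substrates include the chain, except that Sec. II G requires it to have barriers.

We write $\Omega=\mathbb C\setminus(-\infty,0]$ and use two classical facts [13].

- *Two-constants theorem.* Consider a function analytic in $\Omega$ and bounded by $\epsilon$ on $[1,\tau]$. On a given compact set it is bounded by $M^{1-\theta}\epsilon^\theta$, where $M\ge\epsilon$ is a bound on a larger compact set and $\theta>0$ depends only on the sets.
- *Boundary values.* A nonzero analytic function whose imaginary part has one sign in the upper half-plane has finite, nonzero nontangential limits almost everywhere. These limits are real almost everywhere if its representing measure is purely atomic.

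### B. Length scales

Let $A\ge0$ be the Laplacian, so that $e^{-tA}$ is the transition matrix. Let $G_s=(s+A)^{-1}$ and $u_s(v)=G_s(0,v)/G_s(0,0)$. Since $s\sum_vG_s(0,v)=1$,
$$\Lambda_\alpha(s)\equiv s\int_0^\infty e^{-st}\Delta^2\alpha(t)\,dt=\frac{\sum_v\alpha(v)^2u_s(v)}{\sum_vu_s(v)}.\tag{5}$$
We denote by $u_{s,m}$ the same function for the isolated cell $\mathcal C_m$, so that $u_{s,\infty}=u_s$.

In electrical terms, the origin is held at potential $1$ and every site leaks through a conductance $s$. For $s>0$, the current through a bond is $s$ times the sum of $u$ beyond that bond. Hence $u$ decreases away from the origin.

For $0<s\le1$, put
$$\ell_\alpha=s^{-\nu_\alpha},\qquad V=\ell_y\,s^{\beta-1}.$$
Let $n$ and $p$ be the least integers with $s\tau^n\ge1$ and $\kappa'^{\,p}\ge\kappa^n$. Then $p\ge n$, and
$$\ell_x\asymp L_x^n,\qquad \ell_y\asymp L_y^p,\qquad V\asymp L_y^{p-n}N^n,\qquad sV\asymp R_y^{-p}.$$
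The $i$-cells lie in distinct rectangles of an $L_x^i\times L_y^i$ grid. So, for every $i\ge0$,
$$\#\{v:|x|\le X,\ |y|\le H\}\le C\,(1+X/L_x^i)(1+H/L_y^i)\,N^i.\tag{6}$$
In particular, for $M\ge1$ the box $|x|\le M\ell_x$, $|y|\le M\ell_y$ contains at most $CM^2V$ sites.

**Lemma 1.** *For $0<s\le1$ and $m\le\infty$,*
$$u_{s,m}(v)\le Ce^{-c|x|/\ell_x-c|y|/\ell_y},\qquad \sum_vu_s(v)\ge cV.\tag{7}$$

*Proof.* For a subtree $\mathcal B$, let $\mathcal E_{\mathcal B}(f)$ be the sum of $(\nabla f)^2/\rho$ over its bonds, and let $Q_{\mathcal B}(f)=\mathcal E_{\mathcal B}(f)+s\sum_{\mathcal B}f^2$. The Cauchy–Schwarz inequality gives
$$f(a)^2\le2f(v)^2+2d(a,v)\,\mathcal E_{\mathcal B}(f).$$
We average over the sites $v$ of an $n$-cell $\mathcal B$ and use $N^{-n}\le sR^n$. This yields
$$f(a)^2\le CR^nQ_{\mathcal B}(f)\qquad\text{for all }a\in\mathcal B.\tag{8}$$
Now let $a$ lie on the vertical axis of a $p$-cell $\mathcal B$. We average instead over the $L_y^{p-n}$ centers of $n$-cells on that axis, and apply Eq. (8) to each. Since $R^nL_y^{n-p}\le R_y^p$,
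$$f(a)^2\le CR_y^pQ_{\mathcal B}(f).\tag{9}$$
By Green's identity, $s\sum u_s=Q_{\mathcal C_\infty}(u_s)\ge cR_y^{-p}$. This is the second claim.

For the first claim, follow the path from $0$ to $v$ through consecutive $n$-cells. Let the $j$th cell have center $o_j$ and entry site $v_j$. The path passes through every center, except possibly the last. By Green's identity and Eq. (8), the current entering $v_j$ is at least $cR^{-n}u(v_j)$, and earlier bonds of the path carry at least as much. If the step from $o_{j-2}$ to $o_{j-1}$ is horizontal, Eq. (2) therefore gives
$$u(o_{j-2})\ge(1+c)\,u(v_j).$$
There are at least $|x|/L_x^n-1$ horizontal steps. Using every second one gives $u\le Ce^{-c|x|/\ell_x}$.

Repeat the argument with $p$-cells. Every step now has resistance at least $R_y^p$, and Eq. (9) applies at $v_j$ whenever the $j$th cell is entered vertically. Hence $u\le Ce^{-c|y|/\ell_y}$. The geometric mean of the two bounds proves the claim. ∎

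### C. Finite cells

Cut the bonds of the $y$ axis, and call $\mathcal H_m$ the component of the origin in $\mathcal C_m$. It consists of the origin and the sites whose leading nonzero digit in $\mathcal X$ is horizontal. For $m\ge1$, a site of $\mathcal H_{m+1}\setminus\mathcal H_m$ satisfies
$$L_x^{m-1}\le|x|<L_x^{m+1},\qquad |y|<L_y^m.\tag{10}$$
The same holds, with the axes exchanged, in the complement of $\mathcal H_\infty$.

A *weight* $w$ is one of the functions $1$, $x^2$, $y^2$, restricted either to $\mathcal H_\infty$ or to its complement. Its scale factor $\lambda$ is $1$, $L_x^2$ or $L_y^2$, respectively. We call $w$ *admissible* if it is supported on $\mathcal H_\infty$ or if the substrate is balanced. For $k\ge-n$, define
$$S_{n,k}(z)=(N\lambda)^{-n}\sum_{v\in\mathcal C_{n+k}}w(v)\,u_{z/\tau^n,\,n+k}(v).$$

**Lemma 2.** *There are a compact operator $K\ge0$ and a bounded real function $\hat w$ such that, locally uniformly in $\Omega$,*
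$$\lim_{n\to\infty}S_{n,k}(z)=S_k(z)\equiv(N\lambda)^kS(\tau^kz),\qquad S(z)=\langle\hat w,(1+zK)^{-1}1\rangle.\tag{11}$$
*If $w$ is admissible, then for $z\in[1,\tau]$, $n\ge1$ and $k\ge0$,*
$$|S_{n,k+1}(z)-S_{n,k}(z)|\le Ce^{-c2^k},\tag{12}$$
*and $S_k$ converges locally uniformly in $\Omega$ to an analytic function $S_\infty$.*

*Proof.* On a finite tree, $u_{s,n}=(1+sg)^{-1}1$. Here
$$g(v,v')=\tfrac12[d(0,v)+d(0,v')-d(v,v')]$$
is the Green function at $s=0$ with the origin grounded.

Give $\mathcal X^{\mathbb N}$ the uniform product measure. Let $v_n(\xi)\in\mathcal C_n$ be the site whose digits, leading digit first, are the first $n$ entries of $\xi$. Replacing two sites by the centers of their $(n-k)$-cells changes $R^{-n}d$ by $O(R^{-k})$. The distance between those centers is a sum of terms of the form (2), in a pattern independent of $n$. Each term, divided by $R^n$, converges.

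Thus $R^{-n}g(v_n(\xi),v_n(\xi'))$ converges uniformly to a bounded kernel, which defines $K$. The functions $\lambda^{-n}w(v_n(\xi))$ converge boundedly to some $\hat w$. This proves Eq. (11).

Let $w$ be supported on $\mathcal H_\infty$, and let $m=n+k<m'\le\infty$. By the maximum principle, $|u_{s,m'}-u_{s,m}|$ on $\mathcal H_m$ is bounded by its values at the sites where bonds leave $\mathcal H_m$ horizontally. These sites, and those of $\mathcal H_{m+1}\setminus\mathcal H_m$, have $|x|\ge L_x^{m-1}$. There both functions are at most $Ce^{-c2^k}$, by Lemma 1. The normalized total weight grows only exponentially in $k$, so Eq. (12) follows. The same comparison shows that $S_{n,k}$ tends, as $k\to\infty$, to the corresponding sum with $u_s$. On a balanced substrate $\ell_y\asymp L_y^n$, so the argument also applies to the complement.

Finally, $|S_k|\le C(N\lambda)^k$ on compact subsets of $\Omega$. The two-constants theorem and Eq. (12) give the convergence to $S_\infty$. ∎

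Since $K$ is compact and self-adjoint, each $S_k$ is meromorphic in $\mathbb C$ and real on the real axis.

### D. Balanced substrates

In this subsection and the next, we construct functions $\Lambda_\alpha^*$, analytic in $\Omega$, such that
$$\Lambda_\alpha(s)=\Lambda_\alpha^*(s)+o(s^{-2\nu_\alpha})\qquad(s\downarrow0).\tag{13}$$

Suppose $R_y=R$. Add the functions $S_\infty$ for $\mathcal H_\infty$ and for its complement. Call the result $\mathcal D$ for the weight $1$, and $\mathcal N_\alpha$ for the weight $\alpha^2$.

By Eq. (7), $\mathcal D$ is not identically zero. It is a limit of the functions $N^k\langle1,(1+\tau^kzK)^{-1}1\rangle$. So its imaginary part has one sign in the upper half-plane, and it has no zeros in $\Omega$.

Equation (5) and Lemma 2 give $L_\alpha^{-2n}\Lambda_\alpha(z/\tau^n)\to\mathcal N_\alpha(z)/\mathcal D(z)$, uniformly on $[1,\tau]$. Since $S_\infty(\tau z)=S_\infty(z)/(N\lambda)$, Eq. (13) holds with
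$$\Lambda_\alpha^*=\mathcal N_\alpha/\mathcal D,\qquad \Lambda_\alpha^*(\tau z)=L_\alpha^{-2}\Lambda_\alpha^*(z).\tag{14}$$

For the chain we write $\Phi$ instead of $\Lambda_y^*$, so that $\Phi(\kappa'z)=L_y^{-2}\Phi(z)$. If the chain has no barriers, then $\Delta^2y\sim2t$ and $\Phi(z)=2/z$.

### E. Unbalanced substrates

Suppose $R_y<R$, and let $s=z/\tau^n$ with $z\in[1,\tau)$. Now $\kappa'<\kappa$, so $L_y^n=o(\ell_y)$.

The substrate is a comb whose backbone is the $y$ axis. The tooth at height $y$ is a copy of $\mathcal H_{j(y)}$, where $L_y^{j(y)}$ is the largest power of $L_y$ dividing $y$, and $j(0)=\infty$. On this tooth, $u_s$ is a translate of $u_{s,j(y)}$ multiplied by $U(y)\equiv u_s(0,y)$. Put
$$Y_j=s\sum_{\mathcal H_j}u_{s,j},\qquad Z_j=s\sum_{\mathcal H_j}x^2u_{s,j},\qquad Y_{-1}=Z_{-1}=0.$$
Their averages along the backbone are
$$\psi_0=\sum_{j\ge0}L_y^{-j}(Y_j-Y_{j-1}),\qquad \chi_0=\sum_{j\ge0}L_y^{-j}(Z_j-Z_{j-1}).$$

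Let $S^{(1)}$ and $S^{(2)}$ be the functions $S$ for the weights $1$ and $x^2$ on $\mathcal H_\infty$. For these two weights, respectively,
$$Y_{n+k}=zR^{-n}S_{n,k},\qquad Z_{n+k}=zR^{-n}L_x^{2n}S_{n,k}.$$
For $k\le0$ we have $0\le S_{n,k}\le(N\lambda)^k$, and for $k\ge0$ we have Eq. (12). Dominated convergence gives $\kappa^n\psi_0\to\psi(z)$ and $\kappa^nL_x^{-2n}\chi_0\to\chi(z)$, uniformly on $[1,\tau)$, where
$$\begin{aligned}\psi(z)&=\Big(1-\frac1{L_y}\Big)\,z\sum_{k\in\mathbb Z}\Big(\frac N{L_y}\Big)^kS^{(1)}(\tau^kz),\\ \chi(z)&=\Big(1-\frac1{L_y}\Big)\,z\sum_{k\in\mathbb Z}\Big(\frac{NL_x^2}{L_y}\Big)^kS^{(2)}(\tau^kz).\end{aligned}\tag{15}$$
By Lemma 2, both series are analytic in $\Omega$. They satisfy
$$\psi(\tau z)=\kappa\,\psi(z),\qquad \chi(\tau z)=\kappa L_x^{-2}\chi(z).$$

The kernel $g$ vanishes between $\mathcal H_\infty$ and its complement. Hence $S^{(1)}=\langle\hat w,(1+zK)^{-1}\hat w\rangle$, where $\hat w$ is the indicator of a set of positive measure. It follows that $\psi$ is a countable sum of terms $az/(1+bz)$, with $a>0$ and $b\ge0$. In particular, $\psi$ maps $\Omega$ into $\Omega$, and $\psi_0\asymp\kappa^{-n}\asymp s^\beta$.

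We now show that the teeth can be replaced by their average. Write
$$Y_{j(y)}=\sum_j(Y_j-Y_{j-1})\,\mathbf 1[L_y^j\text{ divides }y].$$
In any interval, the number of multiples of $L_y^j$ differs by at most one from $L_y^{-j}$ times the number of sites. Also $\sum_j|Y_j-Y_{j-1}|\le CR^{-n}$, by the bounds just used. Let $\mathrm{Var}$ denote the total variation along the backbone. For every summable $q$, summation by parts gives
$$\Big|\sum_y(Y_{j(y)}-\psi_0)\,q(y)\Big|\le CR^{-n}\,\mathrm{Var}(q).\tag{16}$$
The same inequality holds for $Z$ and $\chi_0$, with an extra factor $L_x^{2n}$.

Let $A^0$ be the Laplacian of the chain, and let $U^0$ be its function $u$ at the parameter $\psi_0$. Away from the origin,
$$(A^0+Y_{j(y)})U=0,\qquad (A^0+\psi_0)U^0=0.$$
Subtract these equations, multiply by $U-U^0$, and sum. The functions $U^2$ and $UU^0$ are monotone on each side of the origin, so each has variation at most $2$. Equation (16) gives
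$$\psi_0\sum_y(U-U^0)^2\le\sum_y(\psi_0-Y_{j(y)})(U^2-UU^0)\le CR^{-n}.$$
Therefore
$$\sum_y(U-U^0)^2\le CL_y^n=o(\ell_y).\tag{17}$$

Since $\psi_0^{-\mu}\asymp\ell_y$, Lemma 1 bounds both $U$ and $U^0$ by $Ce^{-c|y|/\ell_y}$, and gives $\sum U^0\ge c\ell_y$. Apply the Cauchy–Schwarz inequality for $|y|\le M\ell_y$ and the exponential bound outside, and then let $M\to\infty$. This shows that
$$\sum_y y^i\,|U-U^0|=o(\ell_y^{i+1}),\qquad i=0,2.$$
Monotonicity and the exponential bound also give $\mathrm{Var}(y^iU)\le C\ell_y^i$.

Let $y_0(v)$ be the height at which the tooth of $v$ is attached. Using Eq. (16) again, with $R^{-n}=o(\psi_0\ell_y)$, we obtain
$$\begin{aligned}s\sum_vy_0^{\,i}\,u_s&=\psi_0\Big[\sum_yy^iU^0+o(\ell_y^{i+1})\Big],\qquad i=0,2,\\ s\sum_vx^2u_s&=\chi_0\sum_yU^0+o(\psi_0\,\ell_x^2\,\ell_y).\end{aligned}\tag{18}$$

It remains to replace $y_0$ by $y$. By Eq. (10),
$$|y-y_0|\le CL_y^n\,(1+|x|/\ell_x)^{\ln L_y/\ln L_x}.$$
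By Eqs. (6) and (7), the mean square of $y-y_0$ under the weight $u_s/\sum u_s$ is $O(L_y^{2n})=o(\ell_y^2)$.

Thus, up to errors $o(\ell_\alpha^2)$, $\Lambda_x(s)$ equals $\chi_0/\psi_0$, and $\Lambda_y(s)$ equals the transform (5) of the chain evaluated at $\psi_0$. Applying Sec. II D to the chain, we arrive at Eq. (13) with
$$\Lambda_x^*(z)=\frac{\chi(z)}{\psi(z)},\qquad \Lambda_y^*(z)=\Phi(\psi(z)).\tag{19}$$

### F. Return to the time domain

Since $A$ is bounded and of finite range, $G_s(0,v)$ decays exponentially in $v$, locally uniformly for $s$ outside the spectrum of $-A$ [14]. So $\Lambda_\alpha$ is analytic off $[-\|A\|,0]$, and it is $O(1/s)$ at infinity.

We claim that the functions $z\mapsto\sigma^{2\nu_\alpha}\Lambda_\alpha(\sigma z)$, for $0<\sigma\le1/\tau$, are locally uniformly bounded in $\Omega$. Take $\ell_\alpha$ and $V$ at $s=\sigma$. For $z$ in a compact set, the spectral theorem and Eq. (7) give
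$$\|\sigma z\,G_{\sigma z}\delta_0\|_2\le C\|\sigma G_\sigma\delta_0\|_2\le CV^{-1/2}.$$
By Eq. (6), the shell $k\le|x|/\ell_x+|y|/\ell_y<k+1$ then contributes at most $C(k+1)^3$. For $z\in[1,\tau]$ it contributes at most $Ce^{-ck}$, by Eq. (7). The two-constants theorem makes the sum over shells uniformly convergent, which proves the claim.

The same local bound holds for $\Lambda_\alpha^*$, by its scaling relations. Vitali's theorem therefore extends Eq. (13) to complex arguments. We also obtain $|\Lambda_\alpha(s)|\le C|s|^{-2\nu_\alpha}$ for $|\arg s|\le3\pi/4$.

Let $\Gamma$ consist of the rays $\arg z=\pm3\pi/4$, $|z|\ge1$, joined by the arc of the unit circle through $1$. Dominated convergence in the Laplace inversion formula gives Eq. (3), with
$$f_\alpha(t)=\frac{t^{-2\nu_\alpha}}{2\pi i}\int_\Gamma\Lambda_\alpha^*(z/t)\,e^z\,\frac{dz}{z}.\tag{20}$$
Conversely, $\Lambda_\alpha^*(s)/s$ is the Laplace transform of $t^{2\nu_\alpha}f_\alpha(t)$.

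The scaling relations give statements (a) and (b). When $R_y=L_y<R$, we use $\Lambda_y^*=2/\psi$. In case (c), Eq. (20) has the stated form with
$$F(\theta_1,\theta_2)=\frac{L_y^{-2\theta_2}}{2\pi i}\int_\Gamma\Phi\big(\kappa'^{\,-\theta_2}\kappa^{\theta_1}\psi(\tau^{-\theta_1}z)\big)\,e^z\,\frac{dz}z.\tag{21}$$
This function is 1-periodic in each variable, and $\ln\tau'/\ln\tau=\ln\kappa'/\ln\kappa$.

To bound $f_\alpha$ from below, take $s=1/t$. Then
$$\|e^{-tA}\delta_0\|_2\le\|sG_s\delta_0\|_2\le CV^{-1/2},$$
so a set of $\epsilon V$ sites has probability at most $C\sqrt\epsilon$. By Eq. (3), for some fixed $M$ the walker lies in the box $|x|\le M\ell_x$, $|y|\le M\ell_y$ with probability at least $3/4$. Now use Eq. (6) with $i=n-k$. Inside the box:

- the strip $|x|\le L_x^{n-k}$ has at most $CMV(L_y/N)^k$ sites;
- the strip $|y|\le L_y^{p-k}$ has at most $CMV(L_x/N)^k$ sites.

For a large fixed $k$, each strip has probability below $1/4$. Hence $\Delta^2\alpha(t)\ge ct^{2\nu_\alpha}$ for large $t$. Since $f_\alpha$ is almost periodic in $\ln t$, we have $f_\alpha\ge c$ everywhere.

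The discrete-time walk of Ref. [7], with jump probabilities $1/(4\rho)$, has the same asymptotics with $t$ replaced by $t/4$. Indeed, $e^{st}$ becomes $(1+s/4)^t$ in the inversion formula. The contour can be closed inside $|1+s/4|<1$, because $\|A\|\le4+2\sqrt3<8$ on a tree of degree at most four.

### G. Persistence of the oscillations

If $f_\alpha$ were constant, then $\Lambda_\alpha^*(z)=Cz^{-2\nu_\alpha}$ with $0<2\nu_\alpha<1$. The boundary values of this function on the negative axis are never real. We show that $\Lambda_\alpha^*$ does have real boundary values, at frequencies which the substrate does not transmit.

Fix $I=[r_0,\tau r_0]$, with $r_0$ small. Write $z=re^{i\phi}$, with $r\in I$ and $0<\phi<\pi$, and put $\sigma=\tau^{-n}$ and $s=\sigma z$. Constants below do not depend on $n$, $k$ or $\phi$.

An inequality indexed by $k$ holds *typically* if it fails only on a set of $r$ of measure at most $Ck^{-2}$. By Fatou's lemma, this property is preserved in the limit $n\to\infty$.

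**Step 1. Size of resolvents.** Let $P$ be analytic and zero-free in $\Omega$, with $|\arg P|\le\pi$. Then Kolmogorov's inequality holds in the form
$$\int_I|P(re^{i\phi})/P(1)|^{\pm1/4}\,dr\le C.\tag{22}$$
Indeed, $\mathrm{Re}\,P^{\pm1/4}$ is a positive harmonic function comparable to $|P|^{\pm1/4}$. Use its Poisson representation in the half-plane of $\sqrt z$. The Poisson kernel, integrated over our segment, is at most $C$ times its value at $z=1$.

Let $G'$ be the resolvent of a cell $\mathcal C_m$, $m\ge n$, in which some sites may be grounded. Equation (22) applies to $\langle f,G'_{\sigma z}f\rangle$ for any real $f$. By polarization, typically
$$|\langle f,G'_sf'\rangle|\le k^8\,\langle f,G'_\sigma f\rangle^{1/2}\langle f',G'_\sigma f'\rangle^{1/2}.\tag{23}$$
Moreover, $G'_\sigma(a,a)\le CR^n$ for every site $a$, by Eq. (8).

**Step 2. Transmission along an axis.** Fix an admissible weight. Consider the $x$ axis if the weight is supported on $\mathcal H_\infty$, and the $y$ axis otherwise. This axis has resistance factor $R$. Call its length factor $L$, and label its sites by their coordinate.

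Let $T(a,a')$ be the current into the grounded site $a'$ when $a$ is held at potential $1$. It is symmetric in $a$ and $a'$. Let $G^{aa'}$ be the resolvent with both sites grounded. Let $h$ be the potential at $s=0$ with $h(a)=0$ and $h(a')=1$. For $a<b\le b'<a'$, superposition gives
$$T(a,a')=T(a,b)\,G_s^{aa'}(b,b')\,T(b',a'),\tag{24}$$
$$T(a,a')=\frac1{d(a,a')}-s\,\big\langle h,(1+sG_0^{aa'})^{-1}(1-h)\big\rangle.\tag{25}$$
Only the part of the tree between $a$ and $a'$ contributes.

If $a$ and $a'$ are consecutive multiples of $L^n$, this part has at most $2N^n$ sites, and the entries of $G_0^{aa'}$ on it are at most $CR^n$. For small $r_0$, the Neumann series then gives
$$|T(a,a')-1/d(a,a')|\le\tfrac12R^{-n}\qquad(|z|\le\tau r_0).\tag{26}$$

Let $m=n+k$, and let $a$ run over those of the sites $\pm L^{m-1}$ that belong to the substrate. For $m'=m$ and $m'=m+1$, on the support of $w$,
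$$u_{s,m'}=\tilde u+\sum_aT(0,a)\,G_s^{(m')}(\cdot,a).$$
Here $G^{(m')}$ is the resolvent of $\mathcal C_{m'}$ with the origin grounded. The function $\tilde u$ is the potential with the sites $a$ grounded, and is the same for both values of $m'$.

On $\mathcal C_{m'}$ we have $\langle w,G_\sigma^{(m')}w\rangle\le\tau^n(N\lambda^2)^{m+1}$. Equation (23) therefore gives a constant $B$ such that, for $k\ge2$, typically
$$|S_{n,k+1}(z)-S_{n,k}(z)|\le B^k\max_aR^n|T(0,a)|.\tag{27}$$

**Step 3. An axis with barriers.** Take $a=L^{m-1}$; the other sign is treated in the same way. Use Eq. (24) for $T(0,a)$, with $b=L^n$ and $b'=a-L^n$.

For a fixed $q$ and $k>q+1$, the path from $b$ to $b'$ contains $J=L^q-2$ bonds of order at least $m-1-q$. Since $R>L$, each has resistance at least $c_qR^m$. Across a bond $(e,e')$ of this path, the resolvent factorizes as
$$G(b,b')=G(b,e)\,\rho_{ee'}^{-1}\,G'(e',b'),$$
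where $G'$ has the additional site $e$ grounded. Apply this at the $J$ bonds, and then use Eqs. (23) and (26). Typically,
$$R^n|T(0,a)|\le C_q\,k^{8(J+1)}R^{-Jk}.$$
Choose $q$ so that $R^J>2B$, and let $n\to\infty$ in Eq. (27). For all large $k$, typically,
$$|S_{k+1}(z)-S_k(z)|\le2^{-k}.\tag{28}$$

**Step 4. An axis without barriers.** Now $R=L$, and $\nu\equiv\ln L/\ln\tau<1/2$. The parts of the tree between consecutive multiples of $L^m$ are translates of one another. Call their common transmission $T_m(s)$.

By Eq. (24), $T_{m+1}/T_m^L$ is a product of $L-1$ diagonal resolvent entries. Each entry is zero-free in $\Omega$, with argument in $(-\pi,\pi)$. Since $T_0=1$, no $T_m$ vanishes in $\Omega$.

Both $h$ and $G_0^{0a}$ in Eq. (25) are expressed through $g$:
$$h=\frac{g(\cdot,a)}{g(a,a)},\qquad G_0^{0a}(v,v')=g(v,v')-\frac{g(v,a)\,g(a,v')}{g(a,a)}.$$
The proof of Lemma 2 thus shows that $R^nT_n(z/\tau^n)$ converges locally uniformly in $\Omega$ to a function $\Theta(z)$. By Eq. (26), $|\Theta-1|\le1/2$ for $|z|\le\tau r_0$. By Hurwitz's theorem, $\Theta$ has no zeros.

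The function $\Theta(\tau z)/\Theta(z)^L$ has argument at most $(L-1)\pi$ in modulus. Let $\zeta(z)$ be the logarithm of its modulus. Apply Harnack's inequality and Eq. (22) to its $(L-1)$th root. They show that $\zeta(\tau^kz)=O(k+1)$, both locally uniformly in $\Omega$ and in the norm of $L^2(I,dr)$, uniformly in $\phi$. Telescoping gives
$$\ln|\Theta(\tau^kz)|=-L^k\gamma(z)-\sum_{i\ge0}L^{-i-1}\zeta(\tau^{k+i}z),\tag{29}$$
where $\gamma(z)=-\lim_kL^{-k}\ln|\Theta(\tau^kz)|$.

The function $\gamma$ is harmonic in $\Omega$ and even in $\phi$, and $\gamma(\tau z)=L\gamma(z)$. By Eq. (29) with $k=0$, it is bounded in $L^2(I)$ uniformly in $\phi$. It is also positive on the positive axis. Indeed, for $z\in[1,\tau]$, Lemma 1 gives
$$R^nT_{n+k}(s)\le u_s(L^{n+k}-L^n)\le Ce^{-cL^k}.$$

Consider the average
$$\bar\gamma(\phi)=\int_I\gamma(re^{i\phi})\,r^{-\nu-1}dr.$$
Since $r^{-\nu}\gamma$ is periodic in $\ln r$, Laplace's equation gives $\bar\gamma''=-\nu^2\bar\gamma$. Therefore
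$$\bar\gamma(\phi)=\bar\gamma(0)\cos\nu\phi\ge\bar\gamma(0)\cos\pi\nu>0.$$
Together with the $L^2$ bound, this implies that, for every $\phi$, we have $\gamma\ge c$ on a subset of $I$ of measure at least $c$.

By Chebyshev's inequality, the series in Eq. (29) is typically at most $k^2$ in modulus. In Eq. (27), $R^nT(0,a)$ tends to $R^{1-k}\Theta(\tau^{k-1}z)$. Hence, for large $k$, Eq. (28) holds typically within that subset.

**Step 5. Conclusion.** On an unbalanced substrate, admissible weights involve only one axis. On a balanced one, at most one axis lacks barriers, because $L_x\ne L_y$. Sum the exceptional measures over $k\ge k_0$, with $k_0$ large. For every $\phi$, we obtain a set $E_\phi\subset I$ of measure at least $c$ on which Eq. (28) holds for all $k\ge k_0$ and all admissible weights.

Choose $\phi_i\uparrow\pi$. The set of $r$ that belong to infinitely many $E_{\phi_i}$ has measure at least $c$. Remove from it the countably many $r$ for which $-r$ is a pole of some $S_k$. For each remaining $r$ there is a subsequence of the points $re^{i\phi_i}$ along which every $S_k$ tends to a real number and Eq. (28) holds.

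Along this subsequence, $\mathcal N_\alpha$ and $\mathcal D$ have finite real limits in the balanced case, and so do $\chi$ and $\psi$ in the unbalanced case. The limits of the denominators $\mathcal D$ and $\psi$ are nonzero for almost every $r$. The functions $\mathcal N_\alpha/\mathcal D$ and $\chi/\psi$ are therefore not of the form $Cz^{-2\nu_\alpha}$.

This proves that $f_x$ is never constant, and that $f_y$ is not constant on balanced substrates. For a chain with barriers, it proves that $z^{2\mu}\Phi(z)$ is not constant.

It remains to treat $\Lambda_y^*=\Phi\circ\psi$. The measure representing $\psi$ is purely atomic, so the boundary values of $\psi$ are real and nonzero almost everywhere. In particular, $\Pi(z)=z^{-\beta}\psi(z)$ is not constant.

Suppose that these boundary values were negative almost everywhere on the negative axis. The bounded harmonic function $\arg\psi$ would then equal $\arg z$, so $\psi(z)=Cz$. This contradicts $\kappa<\tau$. Hence they are positive on a set of positive measure. On that set $\Phi\circ\psi$ has real boundary values, so $f_y$ is not constant.

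Finally, in case (c), expand
$$\Phi(z)=\sum_{l\in\mathbb Z}q_l\,z^{-2\mu-2\pi il/\ln\kappa'}.$$
With $\omega=2\pi/\ln\tau$ and $\omega'=2\pi/\ln\tau'$, we obtain for $s>0$
$$s^{2\nu_y}\Lambda_y^*(s)=\sum_lq_l\,s^{-il\omega'}\,\Pi(s)^{-2\mu-2\pi il/\ln\kappa'}.\tag{30}$$
The function $\Pi$ has period $\tau$, so the frequencies in $\ln s$ have the form $j\omega+l\omega'$. They are all distinct when $\omega/\omega'$ is irrational.

Since $q_0>0$ and $\Pi$ is not constant, a frequency $j\omega$ with $j\ne0$ is present. Since $q_l\ne0$ for some $l\ne0$, a frequency $j'\omega+l\omega'$ with $l\neq0$ is also present. The ratio of these two frequencies is irrational. Thus neither the function (30) nor $f_y$ is log-periodic. If $\omega/\omega'$ is rational, log-periodicity follows from Eq. (21). This completes the proof of the theorem. ∎

## III. Comparison with Numerical Results

We report no new simulations, and compare the theorem with those of Ref. [7]. Models I and III use the centered cross, $D_x=\{-2,\dots,2\}$ and $D_y=\{-1,0,1\}$. Model II uses the corner, $D_x=\{0,1,2\}$ and $D_y=\{-1,0\}$. Equation (4) gives the following values.

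| Substrate | $(L_x,L_y,R_x,R_y)$ | $\nu_x$ | $\nu_y$ | Modulation |
|---|---|---|---|---|
| Model I | $(5,3,5,5)$ | 0.4527 | 0.3090 | period 35 |
| Model II | $(3,2,3,3)$ | 0.4421 | 0.2789 | period 12 |
| Model III | $(5,3,5,3)$ | 0.4527 | 0.3808 | period 35 |
| Intermediate | $(5,3,5,4)$ | 0.4527 | 0.3368 | period 35 in $x$; quasiperiodic in $y$ |

The first two rows prove the predictions of Ref. [7]. The last row is not log-periodic in $y$, because $\ln12/\ln15$ is irrational.

For model III, the fits of Ref. [7] were $\nu_x=0.4373$, $\nu_y=0.3859$ and $\tau\simeq26$. These are not the asymptotic values. The same paper also treated the two directions separately, obtaining $0.4527$ and $35$ along $x$, and $0.3609$ and $21$ along $y$. Both pairs disagreed with the fits. The theorem shows that the first pair is exact and the second is not.

The comb picture explains this. At time $\tau^n$ the teeth have been explored to a depth $L_x^n$, and hold about $(N/L_y)^n$ visited sites per backbone site. The time spent on the backbone is thus of order $\tau^n(L_y/N)^n=\kappa^n$. For model III this gives $\Delta^2y\asymp15^n$ at $t=35^n$.

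The small parameter in Eq. (17) is $L_y^n/\ell_y$. For model III it decays only as $t^{-0.072}$. Slow convergence is therefore a plausible reason for the difference from the fits, although we have not determined the true size of the leading correction.

## IV. Conclusions and discussion

We have obtained the leading long-time behavior of the mean-square displacement on self-affine cross substrates, whether or not the two escape times agree. In the direction with the larger resistance factor, the exponent and the period follow from the mass and resistance of a cell. In the other direction, the motion is that of the bare chain run on a clock set by the teeth, as expressed by $\Lambda_y^*=\Phi\circ\psi$.

The chain and the clock each have their own discrete scale invariance. The two coincide on a balanced substrate, and the first becomes continuous when the chain has no barriers. These are the cases examined in Ref. [7], which explains why a single period was seen there. Between them, a substrate built by one repeated rule generically shows two incommensurate periods.

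The results concern cross-shaped generators and a walker that starts at the origin. We have not estimated the amplitude of the oscillations, and we have not excluded that the smallest period is a root of $\tau$. Generators with loops would require a different treatment of the averaging along the backbone.
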